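\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\k{\kappa}
\def\d{\delta}
\def\w{\omega}
\def\fr{\mathfrak{r}}
\def\cG{\mathcal{G}}
\def\cA{\mathcal{A}}
\def\cS{\mathcal{S}}
\def\cP{\mathcal{P}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\H{\mathbb{H}}
\def\CP{\mathbb{CP}}
\def\HP{\mathbb{HP}}

\begin{document}

\begin{center}
{\LARGE\bf On $\k$--symmetric superparticles with\\[6pt] $OSp(N|2)$ and other $AdS$ supersymmetries}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.5cm

\begin{abstract}\noindent
$OSp(N|2)$ superparticles on $AdS_2\times M$ with any nonzero amount of $\k$--symmetry are classified. Here $M$ is an arbitrary Riemannian manifold on which the $R$--symmetry group acts. Besides $S^{N-1}$, the only solutions are the spinorial spheres $S^3$, $S^7$, $S^{15}$, which occur for $3\le N\le 9$, and the Hopf quotients $\CP^1$, $\CP^3$. The classification is extended to all simple $AdS$ superalgebras in two, four, five, six and seven dimensions. In each case $M$ is covered by a sphere or by a complex or quaternionic projective space, and the number of $\k$--symmetries is determined. The model on $AdS_2\times S^{N-1}$ is shown to have two $\k$--symmetries rather than one, and its reduced phase space is found in closed form for all $N$.
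\end{abstract}

\section{Introduction}

Superconformal mechanics describes a charged probe near the horizon of an extreme black hole, and it has been proposed as a microscopic model of the black hole itself \cite{Claus,GT} (see \cite{FIL} for a review). The link between the two pictures is a superparticle on $AdS_2\times M$. Its $\k$--symmetry removes a part of the fermionic coordinates, and the angular variables of the mechanics come from $M$.

With four supercharges the subject is well understood. Actions with $\k$--symmetry are known for $SU(1,1|2)$ and $D(2,1;\alpha)$ \cite{Zhou,Ch_D}, and within the canonical formalism any realization of $su(2)$ may serve as the angular sector \cite{Gal}.

For $N>4$ supercharges the picture is fragmentary. If one insists on $N$ fermions, the angular currents must satisfy a quadratic equation \cite{GL}. Solutions have been found for $N=8$ \cite{FI,KKN,KN}, and for $SU(1,1|n)$ and $OSp(6|2)$ \cite{Koz}. Additional fermions offer a way around this equation \cite{KS}, and for a superparticle they signal a reduced $\k$--symmetry. Models of this kind were built by Chernyavsky on $AdS_2\times\CP^{n-1}$ for $SU(1,1|n)$ \cite{Ch_SU} and on $AdS_2\times S^{N-1}$ for $OSp(N|2)$ \cite{Ch}. The conclusions of \cite{Ch} were that $N=4$ is the only nontrivial instance of unbroken $\k$--symmetry, that one gauge parameter survives for generic $N$, and that the Dirac bracket is then very complicated. Reduced $\k$--symmetry also occurs in higher dimensions, notably on $AdS_4\times\CP^3$ \cite{AF,Stef}, and its rank has been computed for strings on $\mathbb Z_4$--graded cosets \cite{Zar}. In all these works the internal space is chosen in advance or drawn from a given list.

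In this paper we leave $M$ arbitrary and find all backgrounds which admit at least one $\k$--symmetry. We do not assume that $M$ is homogeneous, and we allow for a warp factor, a position--dependent mass and a magnetic field. The key observation is that a single $\k$--symmetry forces $M$ to be a normal homogeneous space of positive curvature, and such spaces are known \cite{Berger,Wilking,WZ}. The outcome for all simple $AdS$ superalgebras is Table 1. For $OSp(N|2)$ it amends both statements of \cite{Ch} about the $\k$--symmetry. The sphere $S^{N-1}$ carries two gauge parameters. Moreover, there is an exceptional series for $3\le N\le9$, which has unbroken $\k$--symmetry at $N=8$ as well as at $N=4$, and which ends with a model on $AdS_2\times S^{15}$.

Sect. 2 fixes the notation and reduces the count of $\k$--symmetries to linear algebra. In sect. 3 we construct the $OSp(N|2)$ models and give the canonical form of the one on $S^{N-1}$. The classification is established in sect. 4, and sect. 5 contains concluding remarks. The spectra needed in sect. 4 are computed in the Appendix.

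\section{Superalgebra and $\k$--symmetry}

\subsection{Superalgebra}

A simple $d=1$ superconformal algebra consists of $so(1,2)$, a compact $R$--symmetry algebra $\fr$ with generators $T_a$, and real odd generators $Q_j$, $S_j$, $j=1,\dots,N$. The index $j$ refers to a representation $V=\R^N$ of $\fr$. In the conventions of \cite{Ch},
\begin{align}\label{alg}
&[H,D]=H,\qquad [H,K]=2D,\qquad [D,K]=K,\nonumber\\
&[D,Q_j]=-\tfrac12Q_j,\qquad [D,S_j]=\tfrac12S_j,\qquad [K,Q_j]=S_j,\qquad [H,S_j]=-Q_j,\\
&\{Q_j,Q_k\}=-2iH\d_{jk},\quad \{S_j,S_k\}=-2iK\d_{jk},\quad \{Q_j,S_k\}=2iD\d_{jk}+i\Lambda^a_{jk}T_a.\nonumber
\end{align}
The possible pairs $(\fr,V)$ are displayed in Table 1 \cite{Nahm,FIL}. For $osp(N|2)$ one has $\Lambda^a_{jk}T_a=T_{jk}$ and $[T_{jk},Q_l]=\d_{kl}Q_j-\d_{jl}Q_k$. In general, the real antisymmetric matrix $\Lambda^a\xi_a$ is proportional to the action on $V$ of the element dual to $\xi\in\fr^*$ under the invariant form of the superalgebra. Hence, on each simple or abelian ideal of $\fr$, the $\Lambda^a$ are the representation matrices up to a nonzero factor. For $su(1,1|2)$ we keep the central charge. It enters $\Lambda$ through the complex structure of $V=\C^2$, so that the $\Lambda^a$ span $u(n)$ for every $su(1,1|n)$.

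The Maurer--Cartan forms of a supergroup element $\cG$ are defined by
\be
\cG^{-1}d\cG=L_HH+L_KK+L_DD+L^aT_a+L_F,
\ee
where $L_F$ collects the $2N$ odd components.

\subsection{The action}

Let the compact connected $R$--symmetry group $R$ act on a connected manifold $M$, $\dim M\ge1$, with coordinates $y^\mu$ and Killing vectors $k^\mu_a$. We set $\nabla y^\mu=dy^\mu+L^ak_a^\mu$ and consider
\be\label{S2}
\cS=-2\int m(y)\sqrt{L_HL_K-g_{\mu\nu}\nabla y^\mu\nabla y^\nu}-\int(aL_D+\cA),\qquad \cA=A_\mu(y)dy^\mu+\nu_a(y)L^a .
\ee
The positive definite metric $g$ and the function $m$ are $R$--invariant, and $a$ is a constant. The Wess--Zumino term $\cA$ is invariant under local $R$ transformations up to a total derivative. A warp factor in front of $L_HL_K$ can be absorbed into $m$ and $g$. If $M=R/R_0$, the gauge $y=y_0$ turns (\ref{S2}) into an action on the coset with stability subgroup $SO(1,1)\times R_0$, as in \cite{Zhou,Ch_D,Ch_SU,Ch}.

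To include massless particles we work with the first order form
\begin{align}\label{S1}
\cS&=-\int\left(\Pi_HL_H+\Pi_KL_K+aL_D+\pi_\mu\nabla y^\mu+\cA\right)+\int e\,\phi\,d\tau,\nonumber\\
\phi&=4\Pi_H\Pi_K-g^{\mu\nu}\pi_\mu\pi_\nu-4m^2 .
\end{align}
For $m>0$, elimination of $\Pi_H$, $\Pi_K$, $\pi$ and $e$ gives back (\ref{S2}). The coefficient of $L^a$ is the angular momentum $J_a$. We define
\be\label{JC}
J_a=\pi_\mu k^\mu_a+\nu_a,\qquad J=\Lambda^aJ_a,\qquad C=g^{\mu\nu}\pi_\mu\pi_\nu+4(m^2-a^2).
\ee
The constraint $\phi=0$ identifies $C$ with the $so(1,2)$ Casimir $4(\Pi_H\Pi_K-a^2)$. The numbers $\Pi_H$, $\Pi_K$, $a$, $J_a$ form a linear function $\Pi$ on the even subalgebra. In terms of it, the part of (\ref{S1}) which involves $\cG$ is $-\int\langle\Pi,\cG^{-1}d\cG\rangle$.

\subsection{Counting the $\k$--symmetries}

We treat the $\k$--symmetry as a local right action \cite{McA} and count it by the odd stabilizer of the momentum, as in \cite{Zar,Heinze}. Let $\d\cG=\cG\epsilon$ with $\epsilon=(\epsilon_Q,\epsilon_S)$ odd, and keep the other variables fixed. The even forms vary by $[L_F,\epsilon]$. By (\ref{alg}), to all orders in fermions,
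\be\label{Om}
\d\cS\propto\int L_F^T\,\Omega\,\epsilon,\qquad
\Omega=\begin{pmatrix}\Pi_H&-a-\frac12J\\[2pt] -a+\frac12J&\Pi_K\end{pmatrix}.
\ee
For $\Pi_H\ne0$ the symmetric matrix $\Omega$ is congruent to
\be\label{Schur}
\mathrm{diag}\Big(\Pi_H,\ \frac{\phi+X}{4\Pi_H}\Big),\qquad X=C+J^2 .
\ee
We claim that the number of real $\k$--symmetries is
\be\label{nk}
n_\k=\min_{(y,\pi)}\ \dim\ker\,(C+J^2).
\ee

Indeed, let $x_1,\dots,x_{N-n_\k}$ be the eigenvalues of $X$ which remain after $n_\k$ zeros are removed, and put $\cP=\prod_s(x_s-X)$. The symmetric functions of the $x_s$ are coefficients of the characteristic polynomial of $X$, so $\cP$ is polynomial in $X$. It obeys $X\cP=0$ identically, and it has rank $n_\k$ wherever the minimum (\ref{nk}) is attained. For
\be\label{kappa}
\epsilon_S=\cP\k,\qquad \epsilon_Q=\frac1{\Pi_H}\Big(a+\frac12J\Big)\cP\k
\ee
one finds $\Omega\epsilon=(0,\ \phi\,\cP\k/4\Pi_H)$. The variation (\ref{Om}) is thus proportional to $\phi$ and is cancelled by a variation of $e$.

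Conversely, the fermionic equation of motion is $\Omega L_F=0$. Linearized about a bosonic solution, it reads $\Omega\,\mathcal D\theta=0$, where $\theta$ denotes the odd coordinates and $\mathcal D$ is the covariant time derivative. Near a point where the minimum (\ref{nk}) is attained, its general solution contains exactly $n_\k$ arbitrary functions. Hence there is no further fermionic gauge symmetry.

The model has $2N-n_\k$ physical fermions, and the $\k$--symmetry is called unbroken if $n_\k=N$. The fermionic kinetic term is $\theta^T\Omega\,\mathcal D\theta$, so there are no fermionic ghosts precisely when $\Omega$ is semidefinite. Denote the eigenvalues of $-J^2$ by $\w^2$. According to (\ref{Schur}), a model is $\k$--symmetric if $C$ equals one of the $\w^2$ at every point of the phase space. It is also ghost--free if
\be\label{BPS}
C=\w^2_{\max}.
\ee

\section{Special cases: $OSp(N|2)$ models on spheres}

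\subsection{Angular variables parametrizing $S^{N-1}$}

Let $y\in\R^N$ be a unit vector with the round metric, and let $\cA=0$, $m=|a|$. This is the model of \cite{Ch}. With $\pi\cdot y=0$ one has
\be\label{vec}
J=\pi y^T-y\pi^T,\qquad C=\pi^2,\qquad X=\pi^2(1-yy^T)-\pi\pi^T .
\ee
The matrix $X$ is nonnegative, and its kernel is the plane of motion. Therefore $n_\k=2$ and
\be
\epsilon_S=\k_1\,y+\k_2\,\pi .
\ee
The same linear equation was obtained in \cite{Ch} in the gauge $y=e_N$, but only its constant solution was retained. The second solution points along the angular velocity. It leaves $2N-2$ physical fermions.

\subsection{Canonical formalism}

With both gauge symmetries at hand, the reduced phase space can be given explicitly. Take $N\ge3$ and introduce variables with the brackets
\be
\{x,p\}=1,\qquad \{y_j,\pi_k\}=\d_{jk},\qquad \{\psi_j,\psi_k\}=\{\chi_j,\chi_k\}=-i\d_{jk}.
\ee
Let $\Sigma$ be the surface
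\be\label{con}
y^2=1,\qquad y\cdot\pi=0,\qquad y\cdot\chi=0,\qquad \pi\cdot\chi=0
\ee
in the domain $x>0$, $\pi\ne0$. These constraints are second class. Their only nonvanishing brackets on $\Sigma$ are
\be
\{y^2,y\cdot\pi\}=2,\qquad \{y\cdot\chi,y\cdot\chi\}=-i,\qquad \{\pi\cdot\chi,\pi\cdot\chi\}=-i\pi^2 .
\ee
Define
\be
\ell_{jk}=\pi_jy_k-y_j\pi_k+i\chi_j\chi_k,\qquad \Gamma_j=|\pi|\,\chi_j .
\ee
The constraints are scalars, so $\ell$ generates $so(N)$ under the Dirac bracket as well. On $\Sigma$ one has
\be
\{\Gamma_j,y^2\}=0,\qquad \{\Gamma_j,y\cdot\chi\}=-i|\pi|y_j,\qquad \{\Gamma_j,\pi\cdot\chi\}=-i|\pi|\pi_j,
\ee
and $\ell^2=-\pi^2yy^T-\pi\pi^T$ because $\chi\cdot\chi=0$. The Dirac bracket of the $\Gamma_j$ is therefore
\be\label{GG}
\{\Gamma_j,\Gamma_k\}=-i\left(\pi^2\d_{jk}-\pi^2y_jy_k-\pi_j\pi_k\right)=-i\left(\pi^2+\ell^2\right)_{jk}.
\ee
This is a finite--dimensional counterpart of the quadratic algebra of \cite{Kn,Ber}. From now on all brackets are Dirac brackets. Consider
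\begin{align}\label{gen}
&Q_j=p\psi_j+\frac1x\big(\Gamma_j-(\ell\psi)_j\big),\qquad S_j=x\psi_j,\qquad T_{jk}=\ell_{jk}+i\psi_j\psi_k,\nonumber\\
&H=\frac{p^2}2+\frac{\pi^2-i\psi\ell\psi+2i\psi\cdot\Gamma}{2x^2},\qquad D=-\frac{xp}2,\qquad K=\frac{x^2}2 .
\end{align}
The $so(N)$ relations give
\begin{align}
\{(\ell\psi)_j,(\ell\psi)_k\}&=i(\ell^2)_{jk}+\psi_j(\ell\psi)_k+\psi_k(\ell\psi)_j-\d_{jk}\,\psi\ell\psi,\nonumber\\
\{(\ell\psi)_j,\Gamma_k\}&=\psi_k\Gamma_j-\d_{jk}\,\psi\cdot\Gamma,
\end{align}
whence
\be
\{Q_j,Q_k\}=-ip^2\d_{jk}+\frac1{x^2}\Big(\{\Gamma_j,\Gamma_k\}+i(\ell^2)_{jk}+\d_{jk}(2\psi\cdot\Gamma-\psi\ell\psi)\Big).
\ee
By (\ref{GG}) this equals $-2iH\d_{jk}$. The Jacobi identity then yields $\{H,Q_j\}=0$, and the other relations (\ref{alg}) are immediate.

It remains to show that $\Sigma$ is the reduced phase space of the superparticle, locally and for $\pi\neq0$. In (\ref{S1}) fix $y=e_N$, impose $\phi=0$, put $\w=|\pi|$ and substitute
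\be
\cG=\cG'e^{zK}e^{uD}r,\qquad z=-\frac{2a}\w,\qquad e^u=\frac{2\Pi_K}\w,
\ee
where $r\in SO(N-1)$ rotates $\pi$ into $\w e_1$. The term $r^{-1}dr$ drops out, because $J$ has no $so(N-1)$ components. The $so(1,2)$ factors contribute $\frac\w2dz+a\,du=a\,d\ln\Pi_K$. Hence
\be\label{red}
\langle\Pi,\cG^{-1}d\cG\rangle=\w\,\langle\Pi_0,\cG'^{-1}d\cG'\rangle+a\,d\ln\Pi_K,
\ee
where $\Pi_0$ has the components $\Pi_H=\Pi_K=\frac12$, $\Pi_D=0$, $J=e_1e_N^T-e_Ne_1^T$.

On $\Sigma$, let $Z$ be the scaling vector field under which $\pi$ has weight $1$, $y$ has weight $0$, and $x,p,\psi,\chi$ have weight $\frac12$. The symplectic form has weight $1$, so its contraction $\Theta$ with $Z$ is a symplectic potential. The generators (\ref{gen}) have weight $1$ too. Their flows thus commute with $Z$ and preserve $\Theta$, and the value of $\Theta$ on each flow is the corresponding generator. Along the $Z$--orbit
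\be
o(\w):\qquad x=\sqrt\w,\quad p=0,\quad y=e_N,\quad \pi=\w e_1,\quad \psi=\chi=0
\ee
the generators take the values $\w\Pi_0$. Since $\Theta(Z)=0$, the map $(\w,\cG')\mapsto\cG'\cdot o(\w)$ pulls $\Theta$ back to $\w\langle\Pi_0,\cG'^{-1}d\cG'\rangle$. By (\ref{red}), this is the Lagrangian one--form up to an overall sign and a total derivative.

The map is a submersion. Indeed, $SO(1,2)$ moves $(x,p)$, $SO(N)$ moves the frame $(y,\pi/\w)$, and $dQ_j$, $dS_j$ span the odd cotangent directions. As $d\Theta$ is nondegenerate, the fibres of the map are exactly the null directions of the action. So $\Sigma$ is the reduced phase space, and (\ref{gen}) are the Noether charges. The $N-2$ extra fermions are simply the components of a vector $\chi$ transverse to the plane of motion.

\subsection{Spinorial spheres and magnetic monopoles}

Now let $y$ be a unit spinor. Take $N$ real $d\times d$ matrices with
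\be
\sigma_j^T\sigma_k+\sigma_k^T\sigma_j=2\d_{jk}.
\ee
The generators $T_{jk}$ act on $y\in S^{d-1}$ by $\frac12\sigma_j^T\sigma_k$, $j\neq k$. Consider the action
\be\label{spin}
\cS=-2|a|\int\sqrt{L_HL_K-4\,\nabla y\cdot\nabla y}-a\int L_D,\qquad \nabla y=dy+\frac14L^{jk}\sigma_j^T\sigma_k\,y .
\ee
Here $C=\frac14\pi^2$ and $J_{jk}=\frac12(\sigma_j\pi)\cdot(\sigma_ky)$. Let $E$ and $F$ be the $d\times N$ matrices with the orthonormal columns $\sigma_jy$ and $\sigma_j\pi/|\pi|$, respectively. Then $J=\frac12|\pi|F^TE$ and
\be
X=C-J^TJ=\tfrac14\pi^2\,E^T(1-FF^T)E .
\ee
This matrix is nonnegative. Its kernel is isomorphic to the intersection of the images of $E$ and $F$, which are two $N$--dimensional subspaces of $\R^d$. Hence $n_\k\ge2N-d$. By the Hurwitz--Radon theorem, the $\sigma_j$ exist with $2N>d$ and $N\ge3$ in the following cases:
\be\label{HR}
\begin{array}{c|ccccccc}
N&3&4&5&6&7&8&9\\ \hline
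M&S^3&S^3&S^7&S^7&S^7&S^7&S^{15}\\
2N-d&2&4&2&4&6&8&2
\end{array}
\ee
The spectra in the Appendix show that $n_\k=2N-d$ exactly. Each of these models thus has $d$ physical fermions and $d$ bosonic coordinates, the radial one included. The entry $N=4$ is the $S^3$ model of \cite{Ch}. At $N=8$ the $\k$--symmetry is unbroken, and the angular sector is that of the Hamiltonian model of \cite{FI,KKN,KN}.

For $N=3,4,5,6$ the spinor space carries an invariant complex structure $I$. Fixing the conserved momentum $\pi\cdot Iy=2b$ produces a model on $\CP^1$ or $\CP^3$ with the Fubini--Study metric and a monopole field. It has the same $n_\k$. Since $C$ acquires the constant term $b^2$, the parameters obey
\be\label{mab}
m^2=a^2+\frac{b^2}4 .
\ee
For $N=4$ this is the relation found in \cite{Ch}.

\section{The general case}

We now allow for any of the superalgebras (\ref{alg}) and any $M$. By (\ref{nk}), a $\k$--symmetry exists if and only if
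\be\label{det}
\det(C+J^2)=0\qquad\text{for all }(y,\pi).
\ee

\subsection{Homogeneity and positive curvature}

Suppose that at some point a covector $\pi\ne0$ annihilates all the $k_a$. Under $\pi\to t\pi$ the matrix $J$ stays fixed while $C\to\infty$, which contradicts (\ref{det}). Hence the Killing vectors span every tangent space, and all orbits are open. As $M$ is connected, $M=R/R_0$ is a compact homogeneous space and $m$ is constant.

Choose a positive definite invariant scalar product on $\fr$ and use it to identify $\fr^*$ with $\fr$. Let $W$ be the orthogonal complement of the Lie algebra $\fr_0$ of $R_0$. At the base point $J_a=\nu_a+\xi_a$, where $\nu$ is $R_0$--invariant and $\xi_a=\pi_\mu k_a^\mu$ runs over $W$. The inverse metric is a positive definite form $q(\xi)$ on $W$. Write $J_\xi=\Lambda^a\xi_a$. The part of (\ref{det}) of highest degree in $\xi$ reads
\be\label{top}
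\det\big(q(\xi)+J_\xi^2\big)=0,\qquad \xi\in W .
\ee

This implies that {\it $W$ contains no pair of linearly independent commuting elements}. Suppose that such a pair existed. On the plane spanned by it, the matrices $J_\xi$ would commute. Their eigenvalues would then be $i\beta_s(\xi)$, with $\beta_s$ real linear functions, and (\ref{top}) would become $\prod_s(q-\beta_s^2)=0$. One of the factors would vanish identically. But a positive definite form on a plane is not the square of a linear function.

The chosen scalar product induces the normal homogeneous metric on $R/R_0$, which need not coincide with $g$. Its sectional curvature for orthonormal $\xi,\eta\in W$ is
\be
\big|[\xi,\eta]_{\fr_0}\big|^2+\tfrac14\big|[\xi,\eta]_W\big|^2,
\ee
and we have just shown that this is strictly positive. If $\dim M=1$, then $M$ is a circle and $\fr_0$ is an ideal. Otherwise the universal cover of $M$ is compact, and we may use the theorem of Berger and Wilking \cite{Berger,Wilking}, in the form given in Tables A and B of \cite{WZ}.

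{\it If a normal homogeneous metric on $R/R_0$ has positive sectional curvature then, after the largest ideal of $\fr$ contained in $\fr_0$ is divided out, $(\fr,\fr_0)$ is isomorphic to one of the pairs}
\begin{align}\label{list}
&(so(n),so(n{-}1)),\quad (su(n),su(n{-}1)),\quad (u(n),u(n{-}1)),\quad (su(n),u(n{-}1)),\nonumber\\
&(sp(n),sp(n{-}1)\oplus\mathfrak h),\qquad \mathfrak h=0,\ u(1),\ sp(1),\nonumber\\
&(sp(n)\oplus\mathfrak h,\ sp(n{-}1)\oplus\mathfrak h_{\rm diag}),\qquad \mathfrak h=u(1),\ sp(1),\nonumber\\
&(so(9),spin(7)),\quad (so(7),g_2),\quad (g_2,su(3)),\quad (f_4,so(9)),\nonumber\\
&(so(5),so(3)_{\max}),\quad (su(5),sp(2)\oplus u(1)),\quad (su(3)\oplus so(3),u(2)).
\end{align}

\subsection{The list of models}

The algebras $f_4$, $su(3)\oplus so(3)$ and $sp(n)\oplus u(1)$, $n\ge2$, are not quotients of any $R$--symmetry algebra. For the remaining pairs one must take into account the low--dimensional isomorphisms, the triality of $so(8)$ and the freedom of rescaling the centre of $u(n)$. They are all examined in the Appendix. The two Berger spaces in the last line of (\ref{list}) violate (\ref{top}). For each of the other pairs, the eigenvalues $\w^2$ are found as explicit functions on $\nu+W$.

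By (\ref{det}), $C$ coincides with one of these functions on an open set. That function must then be a quadratic polynomial with positive definite leading part. Conversely, every eigenvalue with this property defines a $\k$--symmetric action through (\ref{JC}), and its generic multiplicity is $n_\k$. In all cases such an eigenvalue is a positive definite form in the momenta plus a constant $b^2$. Comparison with (\ref{JC}) fixes $g$, $\nu$ and $m^2-a^2$. We arrive at the following result.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|c|}
\hline
$\fr,\ V$&$AdS_2$&$AdS_4,\dots,AdS_7$&$M$&$n_\k$\\ \hline\hline
$so(N),\ \R^N$&$osp(N|2)$&$osp(N|4)$&$S^{N-1}$, $N\ge2$&$2$\\
&&&$S^3$, $\CP^1$, $N=3,4$&$2N-4$\\
&&&$S^7$, $N=5,6,7,8$&$2N-8$\\
&&&$\CP^3$, $N=5,6$&$2N-8$\\
&&&$S^{15}$, $N=9$&$2$\\ \hline
$u(n),\ \C^n$&$su(1,1|n)$&$su(2,2|n)$&$S^1$&$2n$\\
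&&&$S^{2n-1}$, $\CP^{n-1}$, $n\ge2$&$4$\\
&&&$S^5$, $n=4$&$8$\\ \hline
$sp(n)\oplus sp(1),\ \H^n$&$osp(4^*|2n)$&&$S^3$, $\CP^1$&$4n$\\
$(n\ge2)$&&&$\HP^{n-1}$&$8$\\ \hline
$sp(n),\ \H^n$&&$osp(8^*|2n)$,&$S^3$, $\CP^1$, $n=1$&$4$\\
&&$F(4)$ for $n=1$&$\HP^{n-1}$, $n\ge2$&$8$\\ \hline
$so(4),\ \R^4$&$D(2,1;\alpha)$&&$S^3=SU(2)$, $\CP^1$&$4$\\
&&&$S^3=SO(4)/SO(3)$&$2$\\ \hline
$spin(7),\ \R^8$&$F(4)$&&$S^6$&$8$\\
&&&$S^7=Spin(7)/G_2$&$2$\\ \hline
$g_2,\ \R^7$&$G(3)$&&$S^6=G_2/SU(3)$&$2$\\ \hline
\end{tabular}
\caption{All ghost--free $\k$--symmetric superparticles. With $N=\dim_\R V$, the number of $\k$--symmetries is $n_\k$ out of $2N$ fermions on $AdS_2$, and $2n_\k$ out of $4N$ on $AdS_4,\dots,AdS_7$.}
\end{table}

{\it The action (\ref{S1}) is $\k$--symmetric and ghost--free if and only if $M$ is, up to a finite covering, one of the homogeneous spaces in Table 1 and (\ref{BPS}) holds. The metric is then the round or the Fubini--Study one, of fixed radius. Up to total derivatives, $\cA$ contains one free parameter $b$ for the complex projective spaces and vanishes otherwise, in which case $b=0$. The mass is given by (\ref{mab}).}

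{\it If ghosts are admitted, exactly four more families appear:}
\begin{itemize}
\item {\it $D(2,1;\alpha)\not\simeq osp(4|2)$ on $SO(4)/SO(3)$, with $n_\k=2$;}
\item {\it $osp(4^*|2n)$, $n\ge2$, on $S^{4n-1}$, with $n_\k=4$;}
\item {\it $F(4)$ on $S^7$, with $n_\k=6$;}
\item {\it $G(3)$ on $S^6$, with $n_\k=4$.}
\end{itemize}

The statement about the metric is automatic when the isotropy representation is irreducible. The remaining cases are covered by sect. 3.3 and the Appendix.

In particular, every $\k$--symmetric $OSp(N|2)$ model is ghost--free. For $N\ge10$ the model on $S^{N-1}$ is the only one, and unbroken $\k$--symmetry occurs precisely for $N=2,4,8$. For $SU(1,1|n)$ on $\CP^{n-1}$ we find two complex gauge parameters, whereas one was reported in \cite{Ch_SU}. As a check, the entries with $n_\k=N=8$ contain all the angular sectors $S^1$, $S^2$, $S^4$, $S^5$, $S^6$, $S^7$ of the Hamiltonian models in \cite{KN}.

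\subsection{Higher--dimensional $AdS$ spaces}

The other simple $AdS$ superalgebras are $osp(N|4)$, $su(2,2|n)$, $F(4)$ and $osp(8^*|2n)$, for $AdS_4$, $AdS_5$, $AdS_6$ and $AdS_7$, respectively \cite{Nahm}. As before, we keep the central charge of $su(2,2|4)$. In (\ref{S1}) one sets $a=0$, replaces $\Pi_HL_H+\Pi_KL_K$ by $P_\alpha L^\alpha$, where $L^\alpha$ is the $AdS$ vielbein, and replaces $4\Pi_H\Pi_K$ by $-P^2$. The variation (\ref{Om}) keeps its form, with $\Omega$ obtained by pairing the momenta with the anticommutator of the odd generators.

At a generic point $C>0$, and a local Lorentz transformation brings $P$ to $(P_0,0,\dots,0)$ with $P_0^2=C$. The $4N$ odd generators split into operators raising the $AdS$ energy and their conjugates. In all four cases the raising operators form two copies of $V\otimes\C$ as a representation of $\fr$. Their anticommutator with the conjugates is the sum of the energy, a spin term and an $R$--symmetry term (see e.g. \cite{Min}). The spin generators belong to the Lorentz algebra and carry no momentum. So, with a suitable normalization of $P$, the matrix $\Omega$ is the Hermitian form
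\be
(P_0-iJ)\oplus(P_0-iJ).
\ee
Its kernel has the real dimension $2\dim\ker(C+J^2)$, and it is semidefinite if and only if $C\ge\w^2_{\max}$.

The polynomial $\cP$ of sect. 2.3 can be built directly from $\Omega$. Then $\Omega\cP$ vanishes at $\phi=0$, and the variation of the action is again cancelled by that of $e$. The problem is therefore the one solved above, and the classification holds with $a=0$ and with $2n_\k$ gauge parameters. None of the families with ghosts occurs.

Table 1 reproduces the familiar 16 $\k$--symmetries on $AdS_4\times S^7$, $AdS_5\times S^5$ and $AdS_7\times S^4$, as well as the 8 out of 24 on $AdS_4\times\CP^3$ \cite{AF,Stef}. It also gives, for instance, 4 out of 36 for $OSp(9|4)$ on $AdS_4\times S^{15}$, and 16 out of $16n$ for $OSp(8^*|2n)$ on $AdS_7\times\HP^{n-1}$.

\section{Conclusion}

We have determined all superparticles of the form (\ref{S1}) with at least one $\k$--symmetry, for every simple $AdS$ superalgebra. The internal space is always a sphere or a projective space, up to a finite covering. For $OSp(N|2)$ the answer consists of the spheres $S^{N-1}$, the exceptional series (\ref{HR}) and its Hopf quotients. The model on $S^{N-1}$ has two $\k$--symmetries and is equivalent to the superconformal mechanics (\ref{gen}).

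The analysis is classical, and the backgrounds were not required to solve supergravity equations. The nondegeneracy of $g$ is essential, as semi--dynamical angular variables evade the classification. For example, omit the angular kinetic term on $SO(2n)/U(n)$ and keep the $u(1)$ Wess--Zumino term. Then $J$ is $b$ times a complex structure, and (\ref{nk}) gives unbroken $\k$--symmetry for every $N=2n$ under the condition (\ref{mab}). For $N=6$ these are the currents of \cite{Koz}.

Several questions remain open. One is the quantization of (\ref{gen}). Another is the canonical form of the $OSp(9|2)$ model, which has sixteen bosonic coordinates and sixteen fermions. It would also be interesting to treat rotating near horizon geometries, for which $C$ need not be positive definite in the momenta.

\appendix
\numberwithin{equation}{section}
\section{Spectra of the angular momentum}

We describe the matrices $J$ corresponding to $\nu+W$. Modulo $W$, the element $\nu$ lies in the centre of $\fr_0$, so each $u(1)$ summand of $\fr_0$ supplies one constant. Real multiplicities are shown in square brackets. An eigenvalue $\w^2$ is called admissible if it is a quadratic polynomial with positive definite leading part.

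\subsection{$so(N)$ on $\R^N$}

The pairs $(so(N),so(N-1))$ were treated in sect. 3.1. They admit a constant only for $N=3$, which is included below. The case $N=4$ is treated in A.3, and $so(3)_{\max}\subset so(5)$ in A.5.

For $N=3,5,9$ and $\fr_0=0,\ su(2),\ spin(7)$, write $\R^N=\mathbb A\oplus\R$ with $\mathbb A=\C,\H,\mathbb O$. Then
\be
J(x,t)=(ux+tv,\ -\langle v,x\rangle),\qquad u\in\mathrm{Im}\,\mathbb A,\quad v\in\mathbb A .
\ee
The span of $v$, $uv$ and $e_N$ is invariant, and on its orthogonal complement $J$ is the multiplication by $u$. Hence
\be
\w^2=|u|^2+|v|^2\ [2],\qquad |u|^2\ [N-3],\qquad 0\ [1].
\ee
Only the first eigenvalue is admissible. For $N=3,5$ one may add $u(1)$ to $\fr_0$. This freezes one component of $u$ to a constant $b$ and gives $\CP^1$ and $\CP^3$.

For $N=6$ and $\fr_0=su(3)$ one has $Jx=iux+\overline{v\times x}$ on $\C^3$, with $u\in\R$ and $v\in\C^3$. The two terms anticommute, and $-J^2=u^2+|v|^2-vv^\dagger$. Thus
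\be
\w^2=u^2+|v|^2\ [4],\qquad u^2\ [2].
\ee
For $\fr_0=u(3)$ one puts $u=b$ and obtains $\CP^3$.

For $N=7$ and $\fr_0=g_2$, $J$ is the cross product with $u\in\mathrm{Im}\,\mathbb O$, so $\w^2=|u|^2\ [6]$, $0\ [1]$. For $N=8$ and the two spinorial embeddings of $so(7)$, $J$ is the left or right multiplication by $u\in\mathrm{Im}\,\mathbb O$, so $\w^2=|u|^2\ [8]$.

\subsection{$u(n)$ on $\C^n$}

If $\fr_0=su(n)$, then $J=iu$ and $\w^2=u^2\ [2n]$. This is the circle.

For the unitary pairs in the first line of (\ref{list}), $n\geq2$,
\be
J=\begin{pmatrix}iu&-v^\dagger\\ v&iw\,1_{n-1}\end{pmatrix},\qquad v\in\C^{n-1}.
\ee
Here $(u,w)$ is a fixed point of $\R^2$ for $\CP^{n-1}$, and runs over a line for $S^{2n-1}$. The eigenvalues of $-iJ$ are $w$ and
\be
\frac{u+w}2\pm\sqrt{\frac{(u-w)^2}4+|v|^2}.
\ee
The function $w^2$ does not depend on $v$. The squares of the other two are polynomial only if $u+w\equiv0$. In that case
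\be
\w^2=u^2+|v|^2\ [4],\qquad u^2\ [2n-4],
\ee
with $u=b$ for $\CP^{n-1}$. For the sphere, $J$ differs by a multiple of the identity from $\pi y^\dagger-y\pi^\dagger$, where $y=(1,0)$ and $\pi=(iu,v)$. So $\pi$ is proportional to the covector on the unit sphere with the given $su(n)$ momentum, and $C=|\pi|^2$ describes the round metric.

For $n=4$ there is also $\fr_0=so(5)\oplus u(1)$. Here $J=i(\gamma\cdot v+w)$, where $v\in\R^5$, $w$ is constant and $\gamma$ denotes the Dirac matrices of $so(5)$. The eigenvalues $(w\pm|v|)^2$ are admissible only for $w=0$, which gives $|v|^2\ [8]$ on $S^5$. The additional pair for $n=5$ is treated in A.5.

\subsection{$so(4)$, $sp(n)$ and $sp(n)\oplus sp(1)$}

For $so(4)$ one has $Jx=ux+xw$ on $\H$, with $u,w\in\mathrm{Im}\,\H$, and $\w^2=(|u|\pm|w|)^2\ [2]$.

If $\fr_0$ contains one of the two ideals, we may take $w=0$. Then $\w^2=|u|^2\ [4]$, where $u$ is arbitrary for $S^3$ and has one frozen component for $\CP^1$. The same formula covers $sp(1)$ on $\H$. It also covers $sp(n)\oplus sp(1)$ with $\fr_0\supset sp(n)$, where the multiplicity becomes $4n$.

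If $\fr_0$ is the diagonal $so(3)$, then $|w|=c|u|$ with a constant $c>0$, and $\w^2=(1\pm c)^2|u|^2\ [2]$. The larger eigenvalue is ghost--free. The smaller one is admissible unless $c=1$, which is the case of $osp(4|2)$.

For $n\ge2$, the pairs in the second and third lines of (\ref{list}) give
\be
Jx=\begin{pmatrix}u&-v^\dagger\\ v&0\end{pmatrix}x+xw,\qquad u,w\in\mathrm{Im}\,\H,\quad v\in\H^{n-1}.
\ee
With $s=\sqrt{|u|^2/4+|v|^2}$ and independent signs,
\be
\w^2=\big(s\pm\tfrac12|u|\pm|w|\big)^2\ [2],\qquad |w|^2\ [4n-8].
\ee
For the second line $w=0$. An admissible eigenvalue then requires $u\equiv0$, that is $M=\HP^{n-1}$ and $\w^2=|v|^2\ [8]$.

The third line concerns $osp(4^*|2n)$. The invariant form is the supertrace in the defining representation. The latter contains two doublets of the $sp(1)$ ideal and one doublet of $sp(1)\subset sp(n)$, so that $|w|=\frac12|u|$. The only admissible eigenvalue is $s^2\ [4]$. It lies below $(s+|u|)^2$, and the model has ghosts.

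\subsection{$spin(7)$ on $\R^8$ and $g_2$ on $\R^7$}

For $(so(7),so(6))$, $J$ is a multiple of $v^i\gamma_i\gamma_7$ with $v\in\R^6$, so $\w^2\propto|v|^2\ [8]$.

For $(so(7),g_2)$, an element of $W$ rotates three orthogonal planes of $\R^7$ at the same rate $|u|$, as in A.1. Its spinor weights are $\frac12(\pm1\pm1\pm1)|u|$. Hence $\w^2\propto9|u|^2\ [2]$, $|u|^2\ [6]$.

For $(g_2,su(3))$, the space $W$ is spanned by the short root vectors, and $SU(3)$ is transitive on its unit sphere. Under the $su(2)$ of a short root, $\mathbf 7=\mathbf 3+\mathbf 2+\mathbf 2$. Hence $\w^2\propto4|v|^2\ [2]$, $|v|^2\ [4]$, $0\ [1]$.

In the last two cases the largest eigenvalue gives the entry in Table 1, and the next one gives a model with ghosts.

\subsection{The Berger spaces}

For $(so(5),so(3)_{\max})$, $V$ is $\R^5$ or $\H^2$. In both cases $-J_\xi^2$ has two eigenvalues $\w_1^2$, $\w_2^2$, apart from a zero on $\R^5$. The space $W$ is irreducible, so $q=c\,(\w_1^2+\w_2^2)$ with a constant $c>0$. The subalgebra $\fr_0$ is the principal $so(3)$. Therefore $W$ contains the root planes of height two and three, one belonging to a short root and the other to a long root. On one of these planes $\w_1=\w_2$, and (\ref{top}) gives $c=\frac12$. On the other $\w_2=0$, and (\ref{top}) gives $c=1$. This is a contradiction.

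For $(su(5),sp(2)\oplus u(1))$ one has $V=\C^5$ and
\be
J_\xi=i\begin{pmatrix}\gamma\cdot u&v\\ v^\dagger&0\end{pmatrix},\qquad u\in\R^5,\quad v\in\C^4 .
\ee
The two summands of $W$ are irreducible and inequivalent, so $q=c_1|u|^2+c_2|v|^2$. Setting $v=0$ and then $u=0$ in (\ref{top}) gives $c_1=c_2=1$. Now take $|u|=1$, $|v|^2=2$ and $(\gamma\cdot u)v=v$. The eigenvalues of $-iJ_\xi$ are $2,1,-1,-1,-1$, whereas $q=3$. So (\ref{top}) fails.

\end{document}
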